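# Flasque resolutions of linear groups over imperfect fields

Claude

*Autonomous unpublished manuscript*

**Summary.** *A smooth connected linear group $G$ over an arbitrary field $k$ has a flasque resolution $1\to S\to H\to G\to 1$ if and only if its Picard group over a separable closure is finite. When $[k:k^p]\le p$, these are exactly the unirational groups. In that case $H$, taken modulo its split unipotent radical, has the same separable points as a reductive quasi-trivial group. It follows that the unramified Brauer group of $G$, including its $p$-torsion, is given by the flasque torus $S$. Over local and global function fields, so are $R$-equivalence, Galois cohomology, and the defects of weak approximation and of the Hasse principle.*

&nbsp;

Let $G$ be a connected reductive group over a field $k$. Colliot-Thélène [CT08, Prop. 3.1] constructed central extensions
$$1\to S\to H\to G\to 1$$
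with $S$ a flasque torus and $H$ quasi-trivial. The last condition means that over a separable closure $k_s$ the Picard group of $H$ vanishes and its characters form a permutation module. The torus $S$ determines the Brauer group of a smooth compactification of $G$ and, over a number field, the invariants studied by Sansuc [Sa81].

In characteristic zero the construction applies to all connected linear groups. In characteristic $p>0$, the paper [CT08] assumes $G$ reductive. González-Avilés [GA13] and Gille [Gi26] have since replaced the field by a base scheme, and Thắng [Th20] has studied the arithmetic invariants over local and global fields of any characteristic. These works keep the reductivity hypothesis. Over an imperfect field this excludes wound unipotent groups and non-reductive pseudo-reductive groups, whose invariants cannot be read off from a reductive quotient.

The aim of this text is to remove that hypothesis. Let $G$ be any smooth connected linear $k$-group.

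**(A)** *Over any field, $G$ has a flasque resolution if and only if $\operatorname{Pic}(G_{k_s})$ is finite. This holds for all unirational groups. Over every imperfect field it fails for some group* (Theorem 1.2, Proposition 1.3).

**(B)** *Suppose $[k:k^p]\le p$. For $H$ quasi-trivial, the quotient of $H$ by its split unipotent radical maps onto a reductive quasi-trivial group, bijectively on $k_s$-points. The group $G$ has a flasque resolution if and only if it is unirational. Both assertions fail over every field with $[k:k^p]>p$* (Theorems 4.1 and 4.3, Remark 4.3.1).

**(C)** *Suppose $[k:k^p]\le p$ and $G$ unirational. Then*
$$\operatorname{Br}_{nr}(k(G)/k)/\operatorname{Br}(k)\simeq H^1(k,S^*).$$
*If $k$ is a local or global field of characteristic $p$, then $G(k)/R\simeq H^1(k,S)$. In the global case Sansuc's exact sequence holds for $G$* (Theorems 5.1, 6.3 and 6.4).

Section 1 treats existence. Section 2 shows that Weil restriction along Frobenius preserves units, Picard groups and $R$-equivalence, and is injective on Brauer groups. Section 3 proves the structure theorem for nilpotent groups, and Section 4 deduces the general case. The classification of pseudo-reductive groups is not used, and $p=2,3$ are allowed. Sections 5 and 6 contain the applications. For $[k:k^p]>p$ and $G$ not reductive, we obtain only a lower bound for the unramified Brauer group.

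Statement (A) combines a construction of [CT08] with results of Gabber and Rosengarten on Picard groups [Ro18]. The main work lies in (B). The tower of Weil restrictions used there is Kato's relative perfection [Ka86]. The closest earlier result is that of Overkamp and Suzuki [OS23, Thm. 10.5], who classify unirational wound unipotent groups up to relative perfection by duality. Section 3 gives direct proofs of the facts of this kind that we need, and borrows two ideas from Rosengarten: the permawound property [Ro23a] and rigidity [Ro23b]. The Galois cohomology of commutative and of pseudo-reductive groups over global function fields is studied by other methods in [Ro21].

## §0. Notation and background

Let $k$ be a field, $k_s$ a separable closure and $\bar k$ an algebraic closure. Write $X_s=X\times_kk_s$. The condition $[k:k^p]\le p$ is understood to include characteristic zero. A *$k$-group* is a smooth affine algebraic $k$-group. Kernels of homomorphisms need not be smooth. Cohomology is étale.

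For $G$ connected, $G^*$ is the character group of $G_s$, and $G^{tor}$ is the quotient torus with character group $G^*$. The index of $G^*$ in the character group of $G_{\bar k}$ is a power of the characteristic exponent. By Rosenlicht's lemma, $k_s[G]^\times=k_s^\times\times G^*$.

**0.1** Let $f:Y\to X$ be a torsor under a torus $S$, with $X$ regular. Then $R^1f_*\mathbf G_m=0$, and there is a functorial exact sequence
$$1\to\mathbf G_m\to f_*\mathbf G_m\to S^*\to0$$
([CTS87b, Prop. 1.4.2]). An extension $1\to S\to H\to G\to1$ of connected $k$-groups therefore gives an exact sequence
$$0\to G^*\to H^*\to S^*\to\operatorname{Pic}(G_s)\to\operatorname{Pic}(H_s)\to0 .$$

**0.2** A torus is *flasque* if its cocharacter module has trivial $H^1$ for every open subgroup of the Galois group. Every torus is a quotient of a quasi-trivial torus by a flasque torus. If $S$ is flasque and $X$ is regular and integral, every $S$-torsor over the generic point of $X$ extends to $X$ ([CTS87a, Prop. 1.3, Thm. 2.2]).

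**0.3** Let $G$ be a connected $k$-group. The group $\operatorname{Pic}(G_s)$ is torsion [Br15, Prop. 2.5]. It is finite if $G$ is unirational (Gabber, see [Ro18, Thm. 1.3]). If it is finite, each of its elements comes from an extension of $G_s$ by $\mathbf G_m$ [Ro18, Thm. 1.5].

**0.4** A connected unipotent $k$-group is *wound* if it contains no $\mathbf G_a$. We use the following results of Tits [CGP, App. B].

(a) A connected $k$-group $G$ has a largest split unipotent normal subgroup $G^{us}$, whose formation commutes with separable extensions. The unipotent radical over $k$ of $G/G^{us}$ is wound. As a variety, $G\simeq\mathbf A^m\times G/G^{us}$.

(b) A torus can only act trivially on a wound group.

(c) A nontrivial wound group has a nontrivial wound commutative quotient killed by $p$.

(d) A nontrivial wound commutative group killed by $p$ is the kernel of a $p$-polynomial $\sum_i\sum_{j\le d_i}a_{ij}x_i^{p^j}$ whose principal part $\sum_ia_{id_i}x_i^{p^{d_i}}$ has no nontrivial zero over $k$.

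**0.5** Suppose $k=k_s$. Let $T$ be a maximal torus of a connected $k$-group $G$, and $Z$ its centralizer. A generic cocharacter of $T$ defines split unipotent subgroups $U^\pm$, and multiplication identifies $U^-\times Z\times U^+$ with an open subset of $G$ [CGP, 2.1.8, 2.1.10]. If $G$ is pseudo-reductive, then $Z$ is commutative and pseudo-reductive [CGP, 1.2.4].

**0.6** If $G/N_1$ and $G/N_2$ are reductive quotients of a connected $k$-group $G$, so is $G/(N_1\cap N_2)$, since its geometric unipotent radical dies in both. Thus $G$ has a largest reductive quotient $G^{red}$. Its formation commutes with passage to $k_s$ by Galois descent, and $(G^{red})^*=G^*$.

A function $f\in k[G]$ which is invariant under the unipotent radical of $G_{\bar k}$ belongs to $k[G^{red}]$. Indeed, $f$ is a coefficient of the representation spanned by its translates, and the image of $G$ in that representation is reductive.

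## §1. Existence of flasque resolutions

We use the definitions of [CT08], without the reductivity hypothesis.

**Definition 1.1** *A connected $k$-group $H$ is quasi-trivial if $H^*$ is a permutation module and $\operatorname{Pic}(H_s)=0$. A flasque resolution of a connected $k$-group $G$ is a central extension $1\to S\to H\to G\to1$ with $S$ a flasque torus and $H$ quasi-trivial.*

A reductive group is quasi-trivial exactly when it is an extension of a quasi-trivial torus by a simply connected semisimple group [CT08, Prop. 2.2].

**Theorem 1.2** *Let $k$ be any field. A connected $k$-group $G$ has a flasque resolution if and only if $\operatorname{Pic}(G_s)$ is finite. In particular, every unirational $k$-group has one.*

*Proof.* Given a resolution, $\operatorname{Pic}(G_s)$ is a torsion quotient of $S^*$ by 0.1 and 0.3, so it is finite.

Conversely, suppose it is finite. By 0.3 there are a finite Galois extension $K/k$ and an extension $E$ of $G_K$ by $\mathbf G_m^r$ such that $\operatorname{Pic}(G_s)\to\operatorname{Pic}(E_s)$ is zero. Pulling back $R_{K/k}E$ along $G\to R_{K/k}G_K$ gives
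$$1\to Q\to G_1\to G\to1,\qquad Q=R_{K/k}\mathbf G_m^r .$$
The map $\operatorname{Pic}(G_s)\to\operatorname{Pic}(G_{1,s})$ is onto by 0.1. It is also zero, since $G_{1,s}\to G_s$ factors through $E_s$. Hence $\operatorname{Pic}(G_{1,s})=0$.

Choose $1\to S_1\to P\to G_1^{tor}\to1$ with $P$ a quasi-trivial torus and $S_1$ flasque. Put $H=G_1\times_{G_1^{tor}}P$. This is an extension of $G_1$ by $S_1$, so it is smooth and connected. By 0.1, $\operatorname{Pic}(H_s)=0$ and
$$0\to G_1^*\to H^*\to S_1^*\to0$$
is exact. It follows that $P^*\to H^*$ is an isomorphism, so $H$ is quasi-trivial.

The kernel $S$ of $H\to G$ is an extension of $Q$ by $S_1$, hence a flasque torus. A normal torus in a connected group is central. ∎

*Remark 1.2.1* The proof of [CT08, Prop. 3.2 (i), (iii)] uses only Definition 1.1. So $S$ is again determined by $G$ up to products with quasi-trivial tori.

**Proposition 1.3** *Let $q=p^2$.*

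*(i) If $a\in k\setminus k^p$, the group $U_1\subset\mathbf G_a^2$ defined by $x+x^q+ay^q=0$ has no flasque resolution.*

*(ii) If $a,b\in k$ are $p$-independent, the group $U_2\subset\mathbf G_a^3$ defined by $x+x^q+ay^q+bz^q=0$ has a flasque resolution. Every rational map from $\mathbf P^1_{k_s}$ to $U_{2,s}$ is constant.*

*Proof.* We may assume $k=k_s$. Over $\bar k$ the group $U_i$ becomes $\mathbf G_a^i$. Let $X_i$ be its projective closure, with equation
$$xw^{q-1}+x^q+ay^q\ (+\,bz^q)=0 .$$
The derivations $\partial/\partial a$ and $\partial/\partial b$ send this equation to $y^q$ and $z^q$. These have no common zero on $X_i\cap\{w=0\}$, so $X_i$ is regular.

(i) The Jacobian of $X_1$ is smooth of dimension $(q-1)(q-2)/2>0$, so $\operatorname{Pic}^0(X_1)$ is infinite. It injects into $\operatorname{Pic}(U_1)$, because $X_1\setminus U_1$ is a single point.

(ii) Since $H^1(X_2,\mathcal O)=0$, the group $\operatorname{Pic}(X_2)$ is finitely generated. Its torsion quotient $\operatorname{Pic}(U_2)$ is therefore finite.

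A rational map from $\mathbf P^1$ to $U_2$ is given by binary forms $x,y,z,w$ of the same degree, without common factor, with $w\ne0$. Apply the two derivations to the coefficients in the equation. This shows that $w$ divides $y^q$ and $z^q$, hence also $x^q$. So $w$ has degree zero. ∎

Groups of this shape also appear in [To13].

## §2. Weil restriction along Frobenius

In this section $[k:k^p]=p$. Fix $s\in k\setminus k^p$. Call a field extension $K/k$ *admissible* if $s$ is a $p$-basis of $K$. Separable algebraic extensions are admissible, and so are the completions of a global field.

For a $k$-algebra $\Lambda$, put $\Lambda[\sigma]=\Lambda[t]/(t^p-s)$, where $\sigma$ is the class of $t$. Regard it as a $k$-algebra through $a\mapsto a^{1/p}\in k[\sigma]$. The $p$-th power map $\Lambda[\sigma]\to\Lambda$ is then a homomorphism of $k$-algebras.

For an affine $k$-scheme $X$ of finite type, define $\Phi X$ and $\pi:\Phi X\to X$ by
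$$(\Phi X)(\Lambda)=X(\Lambda[\sigma])\longrightarrow X(\Lambda).$$
Being a Weil restriction, $\Phi$ preserves fibre products, open and closed immersions, and smooth morphisms [CGP, A.5]. It commutes with admissible extensions $K/k$, and $\pi$ is bijective on $K$-points for such $K$. For example,
$$\Phi\mathbf G_a=\mathbf G_a^p,\qquad\pi(y_0,\dots,y_{p-1})=\sum s^my_m^p .$$

**Proposition 2.1** *Let $X$ be a smooth, affine, geometrically integral $k$-variety.*

*(i) The variety $\Phi X$ is smooth and geometrically integral.*

*(ii) The map $\pi^*:H^i(X,\mathbf G_m)\to H^i(\Phi X,\mathbf G_m)$ is bijective for $i=0,1$ and injective for $i=2$.*

*(iii) If $k=k_s$, a function in $k[X]$ whose values on $X(k)$ lie in $k^p$ is a $p$-th power.*

*Proof.* The map $\Lambda[\sigma]\to\Lambda$ induces a universal homeomorphism on spectra. Hence $\Phi U=U\times_X\Phi X$ for $U\to X$ étale. By the Leray spectral sequence, (ii) follows once we show that $\pi_*\mathbf G_m=\mathbf G_m$ and $R^1\pi_*\mathbf G_m=0$. We may therefore work locally, and suppose $A=k[X]$ étale over $k[x_1,\dots,x_d]$.

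*A local description.* Put $B=k[\Phi X]$. The universal point is a ring homomorphism $\iota:A\to B[\sigma]$ with $\iota(s)=\sigma$ and $\pi^*f=\iota(f)^p$. The derivation $D=\partial/\partial\sigma$ of $B[\sigma]$ has kernel $B$ and satisfies $D^p=0$. We claim that $\iota$ makes $B[\sigma]$ a polynomial ring over $A$:
$$B[\sigma]=A\big[x_i^{(j)}:1\le i\le d,\ 1\le j\le p-1\big],\qquad x_i^{(j)}=D^j\iota(x_i).$$
For affine space this is a triangular change of variables. The general case follows by étale base change, since the relative Frobenius of an étale map is an isomorphism. This proves (i). From now on we identify $A$ with $\iota(A)$.

The module $\Omega^1_{A/\mathbf F_p}$ is free on $ds,dx_1,\dots,dx_d$. Let $\partial_s,\partial_1,\dots,\partial_d$ be the dual derivations. Contraction with $D$ is the injective map
$$\Omega^1_{A/\mathbf F_p}\to B[\sigma],\qquad a_0\,ds+\sum a_i\,dx_i\mapsto a_0+\sum a_ix_i^{(1)} .$$
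So an element $f\in A$ satisfies $Df=0$ if and only if $f\in A^p$.

At a $k$-point of $\Phi X$, the isomorphism $k[\sigma]\simeq k$ carries $D$ to $d/ds$. For $f$ as in (iii), $Df$ thus vanishes at all $k$-points, which are dense. This proves (iii).

*Units.* A unit of $B$ lies in $A^\times$ and is killed by $D$. So it lies in $A^{\times p}=\pi^*(A^\times)$. Thus $\pi_*\mathbf G_m=\mathbf G_m$.

*Line bundles.* Let $M$ be an invertible $B$-module. After shrinking $X$, the module $M\otimes_BB[\sigma]$ has a generator $e$. The operator $D$ acts on this module with kernel $M$. Write $De=ae$. By Jacobson's formula, $D^p=0$ gives
$$a^p+D^{p-1}a=0.\tag{2.1}$$

Give $A$ weight $0$ and $x_i^{(j)}$ weight $j$. Then $D$ raises weights by at most one. If $a\ne0$ has top weight $w$, equation (2.1) gives $pw\le w+p-1$, so $w\le1$. Hence $a=\langle\omega,D\rangle$ for a form $\omega=a_0\,ds+\sum a_i\,dx_i$.

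Let $\partial_{i,j}=\partial/\partial x_i^{(j)}$ and $\partial_{i,0}=\partial_i$. We have $[\partial_{i,j},D]=\partial_{i,j-1}$ for $j\ge1$, and therefore
$$\partial_{i,p-1}D^{p-1}=\sum_{j=0}^{p-1}(-D)^j\partial_{i,j}.$$
Applying $\partial_{i,p-1}$ to (2.1) gives $\partial_ia=Da_i$. Comparing coefficients, we get $\partial_ia_0=\partial_sa_i$ and $\partial_ia_l=\partial_la_i$. So $\omega$ is closed.

Let $\mathcal C$ be the Cartier operator. Cartier's formula [Ca58] and (2.1) give
$$\langle\mathcal C\omega,D\rangle^p=\langle\omega,D^p\rangle-D^{p-1}\langle\omega,D\rangle=a^p .$$
Hence $\mathcal C\omega=\omega$, and by Cartier's theorem $\omega=du/u$ for a rational function $u$ on $X$. As $\omega$ is regular, the divisor of $u$ is divisible by $p$. Locally we may thus take $u$ to be a unit. Then $D(e/u)=0$, so $e/u$ lies in $M$ and generates it. Thus $R^1\pi_*\mathbf G_m=0$. ∎

**Definition 2.2** *Let $X,Y$ be smooth affine $k$-varieties. A $\Phi$-morphism from $X$ to $Y$ is a map $X(k_s)\to Y(k_s)$ induced, through $\pi^n$, by a $k$-morphism $\Phi^nX\to Y$ for some $n$.*

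Such maps can be composed, and we speak of $\Phi$-isomorphisms and $\Phi$-homomorphisms. The morphism $\Phi^nX\to Y$ is determined by the map on points.

**Corollary 2.3** *Let $f:X\to Y$ be a morphism of smooth, affine, geometrically integral varieties which is a $\Phi$-isomorphism.*

*(i) The map $f^*$ is bijective on units and Picard groups, and injective on Brauer groups.*

*(ii) For $K/k$ admissible, $f_K$ is a $\Phi$-isomorphism and induces bijections $X(K)\to Y(K)$ and $X(K)/R\to Y(K)/R$. The first is a homeomorphism if $K$ is a local field.*

*Proof.* There is $g:\Phi^nY\to X$ with $f\circ g=\pi^n$ and $g\circ\Phi^nf=\pi^n$. These identities persist over $K$, and they reduce everything to the case $f=\pi$.

Then (i) is Proposition 2.1. The topological assertion follows from the case of $\mathbf G_a$. A morphism $U\to Y_K$, with $U$ open in $\mathbf A^1_K$, lifts to $\Phi U\to\Phi Y_K$. As $\Phi U$ is open in $\mathbf A^p_K$, all its $K$-points are $R$-equivalent. This gives the assertion on $R$-equivalence. ∎

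**Lemma 2.4** *Let $f:G\to G'$ be a homomorphism of $k$-groups.*

*(i) For $n$ large, the image $I$ of $\Phi^nf$ satisfies $\pi^n(I(k_s))=f(G(k_s))$.*

*(ii) If $f$ is bijective on $k_s$-points, it is a $\Phi$-isomorphism.*

*(iii) If $f$ is surjective with smooth kernel $N$, then $\Phi^nG'=\Phi^nG/\Phi^nN$.*

*Proof.* Let $N$ be the scheme-theoretic kernel and $N_0$ the closure of $N(k_s)$, a smooth $k$-subgroup. The kernels $J_n$ of $k[N]\to k[\Phi^nN]$ increase, so they are equal to one ideal $J$ for $n$ large.

The map $\iota$ sends $\sum_{m<p}s^mf_m^p$ to $\sum\sigma^m\pi^*f_m$. So if $\sum s^mf_m^p\in J_n$, every $f_m$ lies in $J_{n+1}$. Hence $(k[N]/J)\otimes_kk^{1/p}$ is reduced, and $k[N]/J$ is geometrically reduced. Its $k_s$-points are then schematically dense. It follows that $\Phi^nN\to N$ factors through $N_0$ for $n$ large.

The restriction of $\pi^n$ to $I=\Phi^nG/\Phi^nN$ therefore factors through $G/N_0$. Since $G(k_s)\to(G/N_0)(k_s)$ is onto, this proves (i).

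If $f$ is onto on $k_s$-points, then $I=\Phi^nG'$. This gives (iii). In (ii) we also have $N_0=1$, so we obtain the inverse $\Phi^nG'\to G$. ∎

## §3. Nilpotent groups with trivial Picard group

In this section $k$ is separably closed and $[k:k^p]=p$. Define
$$C:k\to k,\qquad C\Big(\sum_{m<p}s^my_m^p\Big)=y_0 .$$
This is the Cartier operator in the basis $ds/s$. It is a $\Phi$-endomorphism of $\mathbf G_a$, and $C(\lambda^pz)=\lambda C(z)$. The other components of $z=\sum s^my_m^p$ are $y_m=C(s^{-m}z)$.

Let $W\subset\mathbf G_a^p=\Phi\mathbf G_a$ be the kernel of
$$\wp(y)=\sum s^my_m^p-y_0 .$$
The map $\pi$ identifies $W(k)$ with $\nu=\{z\in k:Cz=z\}$.

The homomorphism $\Phi\mathbf G_m\to\Phi\mathbf G_a$, $u\mapsto\sigma Du/u$, has kernel $\mathbf G_m$. By Cartier's theorem its image on $k$-points is $W(k)$. Thus
$$W=\Phi\mathbf G_m/\mathbf G_m,\qquad W(k)=k^\times/k^{\times p}.$$
This is Oesterlé's wound group [Oe84, VI.5].

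**Lemma 3.1** *Let $Z$ be a connected $k$-group with $\operatorname{Pic}(Z)=0$. Every $\Phi$-morphism $Z\to W$ sending $1$ to $0$ has the form $z\mapsto\chi(z)\bmod k^{\times p}$ with $\chi\in Z^*$. Every $\Phi$-homomorphism $W^r\to W^{r'}$ is given by a matrix over $\mathbf F_p$.*

*Proof.* By Proposition 2.1, $\operatorname{Pic}(\Phi^nZ)=0$. So a morphism $\Phi^nZ\to W$ lifts to $\Phi\mathbf G_m$. Composing with $\pi$ gives a unit on $\Phi^nZ$. This unit comes from $Z$, so it is a constant times a character.

For the second assertion, apply the first to $\mathbf G_m$, whose $k$-points map onto $W(k)$. ∎

**Proposition 3.2** *Let $V$ be a wound commutative $k$-group killed by $p$. There is an injective $\Phi$-homomorphism $V\to W^r$ for some $r$. If $\operatorname{Hom}(V,W)$ is finite, there is a $\Phi$-isomorphism of groups $V\simeq W^r$.*

*Proof.* We may assume $V\ne0$. Write $V$ as the kernel of $F=\sum_{i=1}^n\sum_{j\le d_i}a_{ij}x_i^{p^j}$, as in 0.4 (d). Put
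$$\Theta=\Big\{\theta\in k:\ \sum_jC^j(a_{ij}\theta)=0\text{ for all }i\Big\}.$$

*Step 1: $\Theta$ injects into $\operatorname{Hom}(V,W)$.* For $\theta\in\Theta$ set
$$h=\sum_{i,j}\ \sum_{0\le l<j}C^l(a_{ij}\theta)\,x_i^{p^{j-l}} .$$
There are no linear terms, so $h=\sum s^mh_m^p$ for unique $p$-polynomials $h_m$. The sum $h-h_0$ telescopes to $\theta F$. Thus $\mathbf h=(h_m):\mathbf G_a^n\to\mathbf G_a^p$ satisfies $\wp\circ\mathbf h=\theta F$. It restricts to a homomorphism $V\to W$, depending additively on $\theta$.

If this restriction is zero, then $\mathbf h=g\circ F$ with $\wp(g(t))=\theta t$. For $g\neq0$ the polynomial $\wp(g(t))$ has degree $p\deg g$. So $g=0$ and $\theta=0$.

*Step 2: a system of equations for $V(k)$.* Substituting $\sum s^my_m^p$ for one variable $x_i$ raises $d_i$ by one. The principal part still has no nontrivial zero. The set of zeros in $k$ is unchanged up to bijection, and the new coordinates are $\Phi$-homomorphisms $V\to\mathbf G_a$. The $i$-th equation of $\Theta$, say $\xi=0$, is replaced by the equivalent equations $C(s^m\xi)=0$ for $0\le m<p$. So $\Theta$ is unchanged. We may thus assume that all $d_i$ are equal to one $d\ge1$.

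Let $q=p^d$ and let $b_1,\dots,b_q$ be a basis of $k$ over $k^q$. For $0\le e\le d$, let $L_e$ be the $q\times n$ matrix with entries $C^{d-e}(b_la_{i,d-e})$. The equation $F(x)=0$ is equivalent to $C^d(b_lF(x))=0$ for all $l$, that is, to
$$L_0x+C(L_1x)+\dots+C^d(L_dx)=0,\tag{3.1}$$
where $C$ acts on each coordinate. The condition on the principal part says that $L_0$ is injective.

Write $\theta=\sum b_lw_l^q$, with $w$ a row vector. The equations of $\Theta$ become $\sum_ew^{(p^e)}L_e=0$, the powers being taken coordinatewise. Their linear part $w\mapsto wL_0$ is onto, so they define a smooth group of dimension $q-n$. By Step 1, if $\operatorname{Hom}(V,W)$ is finite then $n=q$ and $L_0$ is invertible.

*Step 3: reduction to first order.* Let $J$ be a left inverse of $-L_0$, and put $z_1=-L_0x$. Then (3.1) gives a solution of
$$z_e=C(L_eJz_1+z_{e+1})\quad(1\le e\le d),\qquad z_{d+1}=0,$$
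where the equations with $e\ge2$ define $z_d,\dots,z_2$. So $V(k)$ embeds in a group of the form
$$E=\{z\in k^N:\ z=C(Lz)\},$$
with $L$ a square matrix, and the coordinates of the embedding are $\Phi$-homomorphisms. The embedding is bijective if $L_0$ is invertible.

*Step 4: computation of $E$.* On the space $M$ of row vectors define the $p$-linear map $\tau(\phi)=\phi^{(p)}L$. A vector $z$ lies in $E$ if and only if
$$\phi\cdot z=C(\tau\phi\cdot z)\quad\text{for all }\phi\in M.\tag{3.2}$$
The spans of the sets $\tau^j(M)$ decrease to a subspace $M_\infty$, which is spanned by $\tau(M_\infty)$. As $k$ is separably closed, $M_\infty$ has a basis $\phi_1,\dots,\phi_r$ fixed by $\tau$.

A linear form $\ell$ on $M_\infty$ satisfies $\ell=C\circ\ell\circ\tau$ exactly when all $\ell(\phi_i)$ lie in $\nu$. Such a form extends uniquely to a solution of (3.2), by $\phi\cdot z=C^j(\ell(\tau^j\phi))$ for $j$ large. So $z\mapsto(\phi_i\cdot z)_i$ is a bijection $E\to\nu^r$.

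This gives an injective $\Phi$-homomorphism $V\to W^r$, which is bijective when $\operatorname{Hom}(V,W)$ is finite. Lemma 2.4 (ii) concludes. ∎

**Lemma 3.3** *Let $A\subset B$ be connected commutative $k$-groups. If $\operatorname{Hom}(A,W)$ is finite and $B$ contains no $\mathbf G_a$, then $B/A$ contains no $\mathbf G_a$.*

*Proof.* The finiteness hypothesis holds for tori and passes to quotients of $A$, in particular to $pA$. By induction on $\dim A$, we may suppose that $A$ is a torus or that $pA=0$. If the conclusion fails, we may shrink $B$ so that $B/A=\mathbf G_a$.

An extension of $\mathbf G_a$ by a split torus is split. This excludes the case of a torus.

Suppose $pA=0$. Multiplication by $p$ on $B$ factors through a homomorphism $\mathbf G_a\to B$, so it is zero. Since $W$ is wound, $\operatorname{Hom}(B,W)$ injects into $\operatorname{Hom}(A,W)$. By Proposition 3.2, $A$ and $B$ are $\Phi$-isomorphic to powers of $W$.

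By Lemma 3.1, the inclusion $A(k)\subset B(k)$ is given by a matrix over $\mathbf F_p$. It is not onto, so some nonzero $\Phi$-homomorphism $B\to W$ kills $A(k)$. By Lemma 2.4 (iii) we get a nonzero homomorphism from the vector group $\Phi^n\mathbf G_a$ to $W$, which is impossible. ∎

**Theorem 3.4** *Let $Z$ be a connected nilpotent $k$-group which contains no $\mathbf G_a$ and has $\operatorname{Pic}(Z)=0$. Then $Z(k)\to Z^{tor}(k)$ is bijective.*

*Proof.* We first show that $Z$ is commutative. Its derived group is wound. If it is nontrivial, it has a nontrivial quotient $V$ as in 0.4 (c). By Proposition 3.2 and Lemma 3.1, there are only finitely many morphisms $Z\to V$ sending $1$ to $0$.

For $y\in Z(k)$, the commutator $x\mapsto[x,y]$ gives such a morphism. The set of $y$ giving a prescribed morphism is Zariski closed in $Z(k)$, and $Z(k)$ is irreducible. So every $y$ gives the same morphism as $y=1$, namely zero. This is absurd, since the commutators generate $V$.

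Next we compute $Z(k)/p$. Put $B=\Phi^nZ$ with $n$ large, and $A=pB$. By Lemma 2.4 (i), the group $V=B/A$ satisfies $V(k)=Z(k)/p$. The group $B$ contains no $\mathbf G_a$, because $B\to Z$ is injective on $k$-points.

By Lemma 3.1, $\operatorname{Hom}(B,W)$ is finite. So are $\operatorname{Hom}(A,W)$ and $\operatorname{Hom}(V,W)$, as $A$ and $V$ are quotients of $B$. By Lemma 3.3, $V$ is wound. By Proposition 3.2, it is $\Phi$-isomorphic to $W^r$. Lemma 3.1 then gives characters $\chi_1,\dots,\chi_r$ of $Z$ inducing a bijection
$$Z(k)/p\ \xrightarrow{\ \sim\ }\ (k^\times/k^{\times p})^r.$$

Any $\chi\in Z^*$ induces a $\Phi$-homomorphism $V\to W$, by Lemma 2.4 (iii). By Lemma 3.1 there are integers $m_i$ such that $\chi\prod\chi_i^{-m_i}$ takes its values in $k^{\times p}$. By Proposition 2.1 (iii), this character is the $p$-th power of a character. So the $\chi_i$ generate $Z^*/p$, and
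$$Z(k)/p\to Z^{tor}(k)/p\quad\text{is bijective.}\tag{3.3}$$

Let $T$ be the maximal torus of $Z$. The quotient $Z/T$ is unipotent, and $T\to Z^{tor}$ is an isogeny of $p$-power degree. Hence the kernel and cokernel of $Z(k)\to Z^{tor}(k)$ are killed by a power of $p$. By (3.3) the cokernel is $p$-divisible, so it vanishes. Since $Z^{tor}(k)$ has no $p$-torsion, (3.3) then shows that the kernel is $p$-divisible, so it vanishes too. ∎

## §4. The structure of quasi-trivial groups

**Theorem 4.1** *Suppose $[k:k^p]\le p$. Let $H$ be a connected $k$-group with $\operatorname{Pic}(H_s)=0$. Then*
$$H/H^{us}\longrightarrow H^{red}$$
*is bijective on $k_s$-points, and $\operatorname{Pic}(H_s^{red})=0$. In particular, if $H$ is quasi-trivial, so is $H^{red}$.*

*Proof.* For $k$ perfect we have $H/H^{us}=H^{red}$, and 0.4 (a) concludes. Otherwise, by 0.4 (a) and 0.6, we may assume $k=k_s$ and $H^{us}=1$. Write $\rho:H\to H'=H^{red}$.

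Let $T$ be a maximal torus of $H$ and $Z$ its centralizer, a connected nilpotent group. Its image $T'=\rho(Z)$ is a Cartan subgroup of $H'$, hence a maximal torus. Let $\Omega=U^-ZU^+$ be an open cell as in 0.5.

*Step 1: $Z(k)\to T'(k)$ is bijective.* The open cell shows that $\operatorname{Pic}(Z)=0$. By 0.5, a subgroup $\mathbf G_a\subset Z$ would die in the pseudo-reductive quotient of $H$. It would then lie in the unipotent radical of $H$, which is wound. So $Z$ contains no $\mathbf G_a$, and Theorem 3.4 applies. It remains to show that $T'=Z^{tor}$, that is, $T'^*=Z^*$.

Let $\mathcal H$ be the quotient of $H_{\bar k}$ by its unipotent radical, and $\mathcal T$ the image of $T$ in it. Then $Z^*$ has finite index in the character group of $\mathcal T$, so it is generated by its dominant elements.

Let $\lambda\in Z^*$ be dominant. The irreducible representation of highest weight $\lambda$ has a coefficient $f_\lambda\in\bar k[\mathcal H]$ with $f_\lambda(u^-tu^+)=\lambda(t)$ on the big cell. Its pullback to $H_{\bar k}$ is given on $\Omega$ by $u^-zu^+\mapsto\lambda(z)$, so it is defined over $k$. By 0.6 it lies in $k[H']$. Restricting to $Z$ gives $\lambda\in T'^*$.

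*Step 2: $\rho$ is injective on $k$-points.* Let $N$ be the closure of the kernel of $H(k)\to H'(k)$. This is a smooth normal subgroup. The centralizer $N\cap Z$ of $T$ in $N$ is smooth, so it is trivial by Step 1.

As $N^0\cap T$ contains a maximal torus of $N^0$, the group $N^0$ is unipotent, hence wound. By 0.4 (b) it lies in $Z$, so it is trivial. Then $N$ is étale and normal, hence central. Thus $N\subset Z$ and $N=1$.

*Step 3: $\rho$ is surjective on $k$-points.* The image $\Gamma$ contains $T'(k)$. Let $\alpha$ be a root of $H'$, with root group $U'_\alpha\simeq\mathbf G_a$. It suffices to show that $\Gamma_\alpha=\Gamma\cap U'_\alpha(k)$ is all of $k$.

Choose a positive system in which $\alpha$ is simple. Since $T\to T'$ is an isogeny, there is a cocharacter $\mu$ of $T$ orthogonal to $\alpha$ and positive on the other simple roots. Define $\Omega$ by the cocharacter $n\mu+\gamma$, with $\gamma$ generic in the positive chamber and $n$ large. The weights of $\mu$ on $\operatorname{Lie}U^+$ are then nonnegative. So for $u\in U^+(k)$ the limit
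$$u_0=\lim_{t\to0}\mu(t)u\mu(t)^{-1}$$
exists in $U^+(k)$ [CGP, 2.1.8], and $\rho(u_0)$ is the $\alpha$-component of $\rho(u)$.

Let $x$ be the function on the big cell of $H'$ which sends $u^-tu^+$ to the $\alpha$-component of $u^+$. We have shown that $x\circ\rho$ maps $\Omega(k)$ into $\Gamma_\alpha$. As $\rho$ is dominant, $\Gamma_\alpha\ne0$. Moreover $\Gamma_\alpha$ is an additive group stable under $\alpha(T'(k))$, which contains all nonzero squares. If $p\ne2$, this gives $\Gamma_\alpha=k$.

Suppose $p=2$ and $\Gamma_\alpha\ne k$. Then $\Gamma_\alpha$ is a line over $k^2$, and after rescaling $x$ it equals $k^2$. By Proposition 2.1 (iii), $x\circ\rho=y^2$ with $y\in k[\Omega]$.

Write $x=a/b^2$ with $a,b\in k[H']\subset k[H]$. Then $(yb)^2=a$, so $yb\in k[H]$ by normality. The function $a$ is invariant under the unipotent radical of $H_{\bar k}$, and so is its unique square root. By 0.6, $yb\in k[H']$. This makes the coordinate $x$ a square in $k(H')$, which is absurd.

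Finally, $\rho$ is a $\Phi$-isomorphism by Lemma 2.4, so $\operatorname{Pic}(H')=0$ by Corollary 2.3. ∎

**Corollary 4.2** *Suppose $[k:k^p]=p$ and let $H$ be quasi-trivial. There is a morphism of varieties $H\to\mathbf A^m\times H^{red}$ which is a $\Phi$-isomorphism. For $K/k$ admissible, $H_K$ is quasi-trivial with the same character group, and $H(K)/R\simeq H^{red}(K)/R$.*

*Proof.* Combine 0.4 (a), Theorem 4.1 and Lemma 2.4 (ii). Then apply Corollary 2.3 over $K$ and over $K_s$. ∎

**Theorem 4.3** *Suppose $[k:k^p]\le p$. A connected $k$-group has a flasque resolution if and only if it is unirational over $k$.*

*Proof.* By Theorem 1.2, it suffices to show that a quasi-trivial group $H$ is unirational. This is classical for $k$ perfect, so assume $[k:k^p]=p$.

The reductive group $H^{red}$ has the same function field as its generic maximal torus, and its variety of maximal tori is rational [SGA3, XIV.6]. A torus is a quotient of a quasi-trivial torus by a subtorus. So there is a *smooth* morphism $U\to\mathbf A^m\times H^{red}$, with $U$ a nonempty affine open subset of an affine space.

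Then $\Phi^nU$ is a nonempty open subset of an affine space. The map $\Phi^nU\to\Phi^n(\mathbf A^m\times H^{red})$ is smooth, hence dominant. For $n$ large its target dominates $H$, by Corollary 4.2. ∎

*Remark 4.3.1* Both theorems fail over every field with $[k:k^p]>p$. For Theorem 4.3, take the group $U_2$ of Proposition 1.3. Theorem 4.1 fails even for a rational group. Indeed $H=R_{k(a^{1/p})/k}\mathbf G_m$, with $a\notin k^p$, is quasi-trivial and $H^{red}=\mathbf G_m$ by the norm. The image of $H(k_s)$ is $k_s^p(a)^\times$, a proper subgroup of $k_s^\times$.

## §5. The unramified Brauer group

For a smooth integral $k$-variety $X$, let $\operatorname{Br}_{nr}(X)=\operatorname{Br}_{nr}(k(X)/k)$. This is the group of classes in $\operatorname{Br}(k(X))$ which extend over every discrete valuation ring containing $k$ with fraction field $k(X)$. It is functorial for dominant morphisms and for extensions of $k$.

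By purity [Če19], it is contained in $\operatorname{Br}(X)$, and it equals the Brauer group of any regular proper model. In particular it is $\operatorname{Br}(k)$ when $X$ is rational.

**Theorem 5.1** *Let $1\to S\to H\to G\to1$ be a flasque resolution. It defines an injection*
$$H^1(k,S^*)\longrightarrow\operatorname{Br}_{nr}(G)/\operatorname{Br}(k).$$
*This is an isomorphism if $[k:k^p]\le p$, or if $G$ is reductive.*

*Proof.* We have $\operatorname{Pic}(H)=H^1(k,k_s^\times\times H^*)=0$. We also have $H^1(G,S^*)=H^1(k,S^*)$, because $H^1(G_s,\mathbf Z)=0$. So 0.1 gives an exact sequence
$$0\to H^1(k,S^*)\xrightarrow{\ \delta\ }\operatorname{Br}(G)\to\operatorname{Br}(H).$$

The map $\delta$ is functorial in the torsor. The torsor $H\to G$ is trivial at $1$, so the classes in the image of $\delta$ vanish at $1$. By 0.2, its generic fibre extends over every discrete valuation ring of $k(G)$ containing $k$, so these classes are unramified. This gives the injection.

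For surjectivity it suffices to prove that a class $\beta\in\operatorname{Br}_{nr}(H)$ with $\beta(1)=0$ is zero.

Suppose $[k:k^p]=p$. Let $K/k$ be an admissible extension over which $H^{red}$ is quasi-split. A maximal torus of a Borel subgroup of $H^{red}_K$ is an extension of quasi-trivial tori, so it is quasi-trivial. The big cell then shows that $H^{red}_K$ is rational. Hence $Y=\Phi^n(\mathbf A^m\times H^{red})_K$ is rational.

By Corollaries 4.2 and 2.3, for $n$ large there is a dominant morphism $Y\to H_K$ which is injective on Brauer groups. The pullback of $\beta$ to $Y$ is unramified, hence constant, hence zero. So $\beta_K=0$.

Taking $K=k_s$ and using the Hochschild–Serre spectral sequence, we find that $\beta$ lies in the summand $H^2(k,H^*)$ of
$$\operatorname{Ker}[\operatorname{Br}(H)\to\operatorname{Br}(H_s)]=\operatorname{Br}(k)\oplus H^2(k,H^*).$$

Now let $\mathcal B$ be a nonempty affine open subset of the variety of Borel subgroups of $H^{red}$, and take $K=\bigcup_nk(\Phi^n\mathcal B)$. This is a regular extension of $k$, by Proposition 2.1 (i). The formula $\pi^*f=\iota(f)^p$ shows that $K=K^p(s)$, so $K$ is admissible. Since $\mathcal B(K)\neq\emptyset$, we get $\beta_K=0$.

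By Corollary 4.2 the same decomposition holds over $K$, so $\beta$ dies in $H^2(K,H^*)$. But $H^2(k,H^*)$ is a sum of groups $H^1(E,\mathbf Q/\mathbf Z)$ with $E/k$ finite separable, and these inject under a regular extension. Hence $\beta=0$.

If $k$ is perfect or $G$ is reductive, then $H\simeq\mathbf A^m\times H^{red}$. The same argument applies with $Y=H_K$ and $K=k(\mathcal B)$. ∎

*Remark 5.1.1* This extends [CT08, Thm. 7.1]. No compactification is used, as asked in [CT08, Rem. 7.2.1 (1)]. We do not know whether the injection is onto for all unirational groups when $[k:k^p]>p$.

## §6. R-equivalence and Galois cohomology

**Theorem 6.1** *Suppose $[k:k^p]\le p$. A flasque resolution $1\to S\to H\to G\to1$ of a unirational group induces an exact sequence*
$$H^{red}(k)/R\to G(k)/R\to H^1(k,S)\to H^1(k,H^{red}).$$
*If $G$ is solvable, then $G(k)/R\simeq H^1(k,S)$.*

*Proof.* Since $S$ is flasque, $G(k)\to H^1(k,S)$ factors through $G(k)/R$ [CTS77, Prop. 12]. This gives the sequence with $H$ in place of $H^{red}$.

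We have $H(k)/R=H^{red}(k)/R$, by Corollary 4.2 or, for $k$ perfect, by 0.4 (a). The map $H^1(k,H)\to H^1(k,H^{red})$ has trivial kernel, by Theorem 4.1 and because $H^1(k,H^{us})=1$. If $G$ is solvable, $H^{red}$ is a quasi-trivial torus. ∎

*Remark 6.1.1* The hypothesis on $k$ cannot be dropped. Over a separably closed field with $[k:k^p]>p$, the group $U_2$ of Proposition 1.3 has a flasque resolution and $U_2(k)/R$ is infinite, whereas $H^1(k,S)=0$. So the formula fails there for some solvable group with a flasque resolution. This example is not unirational.

**Proposition 6.2** *Let $k$ be a local or global field of characteristic $p$, and $H$ a quasi-trivial $k$-group. Then $H^1(k,H)=1$ and $H(k)/R=1$. If $k$ is global, $H$ satisfies weak approximation.*

*Proof.* By Corollaries 4.2 and 2.3 and the preceding proof, we may assume $H$ reductive. We recall the argument in that case. Write
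$$1\to H^{ss}\to H\xrightarrow{\ \varphi\ }P\to1,$$
with $H^{ss}$ simply connected and $P$ a quasi-trivial torus. The following facts are known.

- $H^1(k,H^{ss})=1$ ([BT87], [Ha75]).
- For $k$ global, $H^{ss}$ satisfies weak approximation (a consequence of [Pr77]).
- $H^{ss}(k)/R=1$. For isotropic factors this follows from the solution of the Kneser–Tits problem over $k$ (see [Gi09]). Anisotropic factors have type $A$ ([BT87], [Ha75]). For these, the group of classes is a reduced Whitehead group or its unitary analogue [ChM98], and both vanish over local and global fields.

The first fact and Hilbert's Theorem 90 give $H^1(k,H)=1$. The first two facts give weak approximation for $H$, as in [CT08, Prop. 9.2].

It remains to lift every element of $P(k)$ to an $R$-trivial element of $H(k)$. We use the norm argument of Gille and Merkurjev (compare [Gi26, §4]). Let $R_{E/k}\mathbf G_m$ be a factor of $P$. The field $E$ has separable cohomological dimension at most $2$. By [Gi19, Thm. 5.3.1], $E^\times$ is generated by the norms from finite separable extensions $L/E$ over which $H$ is quasi-split. So it suffices to lift $N_{L/E}(\theta)$, where $L=k(\theta)$ is such an extension and $\theta\ne0,1$.

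The formula $a(t)=N_{L/E}(1-t+t\theta)$ defines a morphism $\mathbf A^1_k\setminus\{x\}\to P$, where $x$ is a closed point with residue field $L$. Since $\varphi$ has a section over $L$, the pullback by $a$ of the $H^{ss}$-torsor $\varphi$ is trivial over the completion of $k(t)$ at $x$. It therefore extends to a torsor over $\mathbf A^1_k$.

Over $k_s$ this torsor is generically trivial, so it reduces to a Borel subgroup and is trivial. By the theorem of Raghunathan and Ramanathan [RR84] it is constant. It is trivial at $t=0$, hence trivial. So $a(t)$ lifts to a morphism $h(t)$ with values in $H$. The element $h(1)h(0)^{-1}$ is $R$-trivial and has image $N_{L/E}(\theta)$. ∎

**Theorem 6.3** *Let $k$ be a local or global field of characteristic $p$. Let $G$ be a unirational $k$-group, $1\to S\to H\to G\to1$ a flasque resolution, and $P=H^{tor}$. The resolution induces*

*(i) an isomorphism $G(k)/R\simeq H^1(k,S)$;*

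*(ii) a bijection $H^1(k,G)\simeq\operatorname{Ker}[H^2(k,S)\to H^2(k,P)]$.*

*Proof.* Statement (i) follows from Theorem 6.1 and Proposition 6.2.

For (ii), a cocycle representing the boundary of a class in $H^1(k,G)$ is the coboundary of a cochain in $H(k_s)$. So it dies in $H^2(k,P)$. Inner twists of $H$ are quasi-trivial, so they have trivial $H^1$. The usual twisting argument gives injectivity.

Let $\xi$ lie in the kernel. Let $\Sigma$ be a nonempty finite set of places outside which $\xi$ vanishes; for $k$ local, take its only place. The derived group of $H^{red}$ has an anisotropic maximal torus at each place [De06, §2.4]. By weak approximation it has a maximal $k$-torus $T_1$ which is anisotropic at all places of $\Sigma$. Tate–Nakayama duality gives $H^2(k_v,T_1)=0$ for $v\in\Sigma$ and, in the global case, $\text{Ш}^2(k,T_1)=0$.

The centralizer $T_0$ of $T_1$ in $H^{red}$ lies in an exact sequence
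$$1\to T_1\to T_0\to P\to1,$$
and $S$ maps into $T_0$. The image of $\xi$ in $H^2(k,T_0)$ comes from a class in $H^2(k,T_1)$. That class vanishes outside $\Sigma$, since $H^1(k_v,P)=0$, and it vanishes on $\Sigma$. So it is zero.

Thus $\xi$ is represented by the coboundary of a cochain with values in
$$T_0(k_s)\subset H^{red}(k_s)=(H/H^{us})(k_s).$$
The group $H^{us}$ meets $S$ trivially, so it maps isomorphically onto a normal subgroup $U$ of $G$. The cochain defines a class in $H^1(k,G/U)$ with boundary $\xi$. This class lifts to $H^1(k,G)$. Indeed, along the derived series of $U$ the obstructions lie in $H^2$ of commutative split unipotent groups, and these vanish. ∎

*Remark 6.3.1* For $k$ local, Theorem 5.1 and local duality show that $G(k)/R$ is dual to the finite group $\operatorname{Br}_{nr}(G)/\operatorname{Br}(k)$. No larger class of connected groups satisfies such a formula. Indeed, the $R$-trivial points of any connected $k$-group $G$ lie in its largest unirational subgroup, while $G(k)$ is Zariski dense in $G$. So $G(k)/R$ is infinite unless $G$ is unirational.

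For $k$ global, let $A(G)$ be the quotient of $\prod_vG(k_v)$ by the closure of $G(k)$.

**Theorem 6.4** *Let $k$ be a global field of characteristic $p$, let $G$ be a unirational $k$-group, and let $1\to S\to H\to G\to1$ be a flasque resolution.*

*(i) The closure of $G(k)$ is normal, and $A(G)\simeq\operatorname{Coker}[H^1(k,S)\to\bigoplus_vH^1(k_v,S)]$.*

*(ii) The boundary map is a bijection $\text{Ш}^1(k,G)\simeq\text{Ш}^2(k,S)$.*

*(iii) There is an exact sequence of finite abelian groups*
$$0\to A(G)\to\operatorname{Hom}\big(\operatorname{Br}_{nr}(G)/\operatorname{Br}(k),\mathbf Q/\mathbf Z\big)\to\text{Ш}^1(k,G)\to0 .$$

*Proof.* By Corollary 4.2, the resolution remains a flasque resolution over each $k_v$. We can now argue as in [CT08, Thm. 9.4].

(i) For almost all $v$ the flasque torus $S$ splits over a cyclic extension of $k_v$, and then $H^1(k_v,S)=0$ [CTS77, Prop. 2]. By Proposition 6.2, the continuous homomorphism
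$$\prod_vG(k_v)\to\bigoplus_vH^1(k_v,S)$$
is onto. Its kernel is the image of $\prod_vH(k_v)$, in which the image of $H(k)$ is dense. Since $G(k)\to H^1(k,S)$ is onto, the closure of $G(k)$ is the inverse image of the image of $H^1(k,S)$.

(ii) Apply Theorem 6.3 (ii) over $k$ and over each $k_v$, and use $\text{Ш}^2(k,P)=0$.

(iii) Tate–Nakayama duality, which includes $p$-torsion for tori over function fields [Oe84, Ch. IV], gives the exact sequence
$$H^1(k,S)\to\bigoplus_vH^1(k_v,S)\to\operatorname{Hom}(H^1(k,S^*),\mathbf Q/\mathbf Z)\to\text{Ш}^2(k,S)\to0 .$$
Combine it with (i), (ii) and Theorem 5.1. ∎

## Bibliography

[Br15] M. Brion, On linearization of line bundles, J. Math. Sci. Univ. Tokyo **22** (2015); arXiv:1312.6267.

[BT87] F. Bruhat and J. Tits, Groupes algébriques sur un corps local III, J. Fac. Sci. Univ. Tokyo **34** (1987).

[Ca58] P. Cartier, Questions de rationalité des diviseurs en géométrie algébrique, Bull. Soc. Math. France **86** (1958).

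[Če19] K. Česnavičius, Purity for the Brauer group, Duke Math. J. **168** (2019).

[ChM98] V. Chernousov and A. Merkurjev, $R$-equivalence and special unitary groups, J. Algebra **209** (1998).

[CT08] J.-L. Colliot-Thélène, Résolutions flasques des groupes linéaires connexes, J. reine angew. Math. **618** (2008). Numbering follows the arXiv version of 2006.

[CTS77] J.-L. Colliot-Thélène and J.-J. Sansuc, La $R$-équivalence sur les tores, Ann. Sci. ÉNS **10** (1977).

[CTS87a] J.-L. Colliot-Thélène and J.-J. Sansuc, Principal homogeneous spaces under flasque tori: applications, J. Algebra **106** (1987).

[CTS87b] J.-L. Colliot-Thélène and J.-J. Sansuc, La descente sur les variétés rationnelles II, Duke Math. J. **54** (1987).

[CGP] B. Conrad, O. Gabber and G. Prasad, *Pseudo-reductive groups*, 2nd ed., Cambridge University Press, 2015.

[De06] S. DeBacker, Parameterizing conjugacy classes of maximal unramified tori via Bruhat–Tits theory, Michigan Math. J. **54** (2006).

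[Gi09] P. Gille, Le problème de Kneser–Tits, Séminaire Bourbaki, Astérisque **326** (2009).

[Gi19] P. Gille, *Groupes algébriques semi-simples en dimension cohomologique $\le2$*, Lecture Notes in Math. **2238**, 2019.

[Gi26] P. Gille, Flasque resolutions of linear reductive group schemes, arXiv:2610.03781.

[GA13] C. D. González-Avilés, Flasque resolutions of reductive group schemes, Cent. Eur. J. Math. **11** (2013).

[Ha75] G. Harder, Über die Galoiskohomologie halbeinfacher algebraischer Gruppen III, J. reine angew. Math. **274/275** (1975).

[Ka86] K. Kato, Duality theories for the $p$-primary étale cohomology I, in *Algebraic and topological theories*, Kinokuniya, 1986.

[Oe84] J. Oesterlé, Nombres de Tamagawa et groupes unipotents en caractéristique $p$, Invent. Math. **78** (1984).

[OS23] O. Overkamp and T. Suzuki, Existence of global Néron models beyond semi-abelian varieties, arXiv:2310.14567.

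[Pr77] G. Prasad, Strong approximation for semi-simple groups over function fields, Ann. of Math. **105** (1977).

[RR84] M. S. Raghunathan and A. Ramanathan, Principal bundles on the affine line, Proc. Indian Acad. Sci. Math. Sci. **93** (1984).

[Ro18] Z. Rosengarten, Translation-invariant line bundles on linear algebraic groups, arXiv:1806.10292.

[Ro21] Z. Rosengarten, Tamagawa numbers and other invariants of pseudo-reductive groups over global function fields, Algebra Number Theory **15** (2021).

[Ro23a] Z. Rosengarten, Permawound unipotent groups, arXiv:2303.15605.

[Ro23b] Z. Rosengarten, Rigidity and unirational groups, arXiv:2307.04649.

[Sa81] J.-J. Sansuc, Groupe de Brauer et arithmétique des groupes algébriques linéaires sur un corps de nombres, J. reine angew. Math. **327** (1981).

[SGA3] M. Demazure and A. Grothendieck, *Schémas en groupes*, Lecture Notes in Math. **151–153**, 1970.

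[Th20] Nguyễn Quốc Thắng, Tate–Shafarevich kernel, weak Brauer and $R$-equivalence on connected reductive groups over local and global fields, Ann. Sc. Norm. Super. Pisa (5) **20** (2020), 1009–1070.

[To13] B. Totaro, Pseudo-abelian varieties, Ann. Sci. ÉNS **46** (2013).
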